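\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\aInd}{{}^{\rm a}{\rm Ind}}
\newcommand{\sfv}{{\sf v}}
\newcommand{\sS}{\mathsf S}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\bn}{\mathbf n}

\title[Congruences for ratios of $L$-values]{A short proof of the congruences for the ratios of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

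\begin{document}

\begin{abstract}
Narayanan and Raghuram proved that, away from a specified set of primes, congruent newforms have congruent ratios of successive critical Rankin--Selberg $L$-values. We give a short proof which excludes no further primes. The main step evaluates a ramified intertwining integral on $\GL_4$ as a single series of Hecke eigenvalues. The calculation is the same for every conductor, so the congruence for the completed $L$-functions holds for all coprime levels, square-free or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Congruent modular forms are expected to have congruent critical $L$-values. For $L$-functions of degree $2$ this was made precise by Vatsal \cite{vatsal}, who divides the values by canonical periods. Narayanan and Raghuram \cite{NR} found a version for Rankin--Selberg $L$-functions in which each critical value is divided by the next. This article gives a short proof of their theorem.

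\smallskip

Let $h\in S_k(N,\chi)$ and $h',h''\in S_{k'}(N',\chi')$ be primitive forms with $k,k'>2$ and $|k-k'|\ge 2$. Let $E$ be a number field containing their Fourier coefficients, and $\fl$ a prime of $E$ above the rational prime $l$. We write $h'\equiv h''\pmod{\fl^n}$ if $a(p,h')\equiv a(p,h'')\pmod{\fl^n}$ for every prime $p$. By Shimura \cite{shimura-cusp,shimura-periods}, the quotient of two successive critical values of the completed $L$-function $L(s,h\times h')$ lies in $E$ whenever it is defined. The assertion in question is
\begin{equation}\label{eqn:main}
h'\equiv h''\pmod{\fl^n}\ \implies\
\frac{L(m,h\times h')}{L(m+1,h\times h')}\equiv\frac{L(m,h\times h'')}{L(m+1,h\times h'')}\pmod{\fl^n}
\end{equation}
for the integers $m$ with
\begin{equation}\label{eqn:range}
\tfrac{k+k'}{2}-2\ <\ m\ \le\ \max(k,k')-2 .
\end{equation}
In \cite[Thms.\,8.2--8.4]{NR} the residual Galois representation of $h'$ is assumed irreducible and $\fl$ is kept outside an exceptional set. Then \eqref{eqn:main} is obtained for square-free coprime levels, and a variant involving local constants for arbitrary levels. We prove the variant in Thm.\,\ref{thm:general}. We prove \eqref{eqn:main} in Thm.\,\ref{thm:coprime}, for all coprime levels. The critical points to the left of \eqref{eqn:range} are treated in Sect.\,\ref{sec:left}.

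\smallskip

Two distinct newforms are congruent modulo only finitely many primes, so the content of the theorem depends on exactly which primes are excluded. We use the set of \cite[Sect.\,8]{NR}. It consists of (i) the primes with $l\le k'$; (ii) those with $l\mid 6N'$; (iii) a set $\sS_{\Eis}$ outside which the Eisenstein operator $T_{\Eis}$ of Harder and Raghuram \cite{HR} is integral; and (iv) the support $\sS_{c_\infty}$ of an archimedean constant. The definitions are recalled in Sect.\,\ref{sec:primes}. We prove nothing new about the size of $\sS_{\Eis}$. Numerical examples of \eqref{eqn:main} are given in \cite{NR2}.

\smallskip

As far as we know, \cite{NR} contains the only earlier proof. Condition (iii) is a statement about $T_{\Eis}$, and we keep the plan of that paper: apply $T_{\Eis}$ to two congruent cohomology classes and identify the result. The simplifications are the following.
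\begin{enumerate}
\item The ramified intertwining integral is computed in \cite[Sect.\,9]{NR} for a Steinberg representation, by eliminating four variables in turn. We show that the integrand is either zero or a product of two normalized Hecke eigenvalues, indexed by one integer (Lem.\,\ref{lem:integrand}). Hecke's generating series then gives the $L$-factors. No model of the ramified representation is chosen, which is why the conductor can be arbitrary.
\item The Iwahori decompositions and matrix reductions of \cite[Sect.\,4]{NR} are replaced by the orbits of a parabolic subgroup on row vectors (Lem.\,\ref{lem:cosets}).
\item The congruent classes are the images of $h'$ and $h''$ under an integral Eichler--Shimura isomorphism, and $T_{\Eis}$ is turned into an endomorphism of one lattice. The Gorenstein formalism of \cite[Sect.\,3]{NR} and the periods of \cite[Sect.\,7]{NR} are not needed.
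\end{enumerate}
The use of the Eichler--Shimura isomorphism in (3) is Vatsal's idea \cite{vatsal}. The decomposition in (2) is of a known kind; see Casselman \cite{casselman} for $\GL_2$, and Atobe, Kondo and Yasuda \cite{AKY} for a much more general result. The eigenvalues in (1) are matrix coefficients of new vectors, which Humphries \cite{humphries} has used for Godement--Jacquet integrals.

From \cite{NR} we take only definitions. Apart from standard facts on newforms and intertwining integrals, we quote the multiplicity one theorem of Faltings and Jordan and the description of $T_{\Eis}$ in \cite{HR}. Both are also inputs to \cite{NR}, and the second is needed to state the theorem.

\section{Preliminaries}

\subsection{Basic notations}
We take $E\subset\C$ to be Galois over $\Q$, and assume $l\ge5$. Let $\cO$ be the ring of integers of $E_\fl$, and fix an embedding $E_\fl\to\C$ which is the identity on $E$. An element of a finite free $\cO$-module $\Lambda$ is \emph{indivisible} if it is not in $\fl\Lambda$.

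Let $K_p^{(r)}(e)$ be the group of matrices in $\GL_r(\Z_p)$ whose last row is congruent to $(0,\dots,0,1)$ modulo $p^e$, and put $K^{(r)}(M)=\prod_pK_p^{(r)}(v_p(M))$. In terms of $2\times2$ blocks, let $P\subset\GL_4$ be the group of matrices $\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$, and put
$$
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\bn(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad
\bar\bn(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix}.
$$
Additive measures give $\Z_p$ volume $1$. For a representation $\pi$, we write $\pi^\sfv$ for the contragredient and $\pi(t)$ for $\pi\otimes|\det|^t$. The symbol $\aInd$ denotes unnormalized induction from $P$ to $\GL_4$.

Let $\pi$ be an irreducible generic representation of $\GL_2(\Q_p)$ of conductor $p^a$. Its space of $K_p^{(2)}(i)$-fixed vectors is zero for $i<a$ and is a line for $i=a$ \cite{casselman}. A generator of this line is called a new vector.

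\subsection{Rankin--Selberg $L$-functions}
For a primitive form $f$, let $f^\rho$ be the primitive form with the complex conjugate coefficients. Write the Euler factor of $f$ at $p$ as $L_p(s,f)=\prod_{i=1,2}(1-\alpha_i(f)p^{-s})^{-1}$, where $\alpha_i(f)=0$ is allowed. For $f$ of weight $k'$ and level $N'$ put
$$
L_p(s,h\times f)=\prod_{i,j}\bigl(1-\alpha_i(h)\alpha_j(f)p^{-s}\bigr)^{-1},\qquad
L_\infty(s)=(2\pi)^{-2s}\,\Gamma(s)\,\Gamma(s+1-\min(k,k')).
$$
The product over all places is $L(s,h\times f)$; compare \cite[Lem.\,1]{shimura-cusp}. Omitting the factors at $p\mid NN'$ gives $L^{\sS_f}(s,h\times f)$.

If $f$ has weight $\kappa$, let $\sigma[f]$ be the finite part of the unitary cuspidal representation attached to $f$, twisted by $|\det|^{1-\kappa/2}$. Then $L(z,\sigma[f]_p)=L_p(z+\frac12,f)$ and $\sigma[f^\rho]^\sfv\cong\sigma[f](\kappa-2)$. For $f\in\{h',h''\}$ and $s\in\C$ we shall induce from
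\begin{equation}\label{eqn:tau}
\tau=\sigma[h](s+3-k'),\qquad \tau'=\sigma[f^\rho].
\end{equation}
If $p\nmid\gcd(N,N')$, then one of $\tau_p,\tau'_p$ is unramified, and therefore
\begin{equation}\label{eqn:dictionary}
L(z,\tau_p\times\tau_p'^{\,\sfv})=L_p(z+s+2,\,h\times f).
\end{equation}

\subsection{Integral structures on cohomology}
Let $V_\kappa$ be the direct limit, over all levels, of the inner cohomology of $\GL_2/\Q$ in degree $1$ with coefficients in $\mathrm{Sym}^{\kappa-2}\C^2$, restricted to one eigenspace of $\mathrm O(2)/\mathrm{SO}(2)$. Our arguments work for either sign, and we omit it from the notation. As a $\GL_2(\A_f)$-module, $V_\kappa$ is the direct sum of the $\sigma[f]$ with $f$ primitive of weight $\kappa$, each occurring once. We regard $\sigma[f]$ as a subspace of $V_\kappa$.

The $K^{(2)}(M)$-invariants in $V_\kappa$ form an eigenspace of $\diag(-1,1)$ in the parabolic cohomology $H^1_!(\Gamma_1(M),\mathrm{Sym}^{\kappa-2}\C^2)$. Let $H_\kappa(M)$ be the $\cO$-lattice of those classes in it which come from coefficients in $\mathrm{Sym}^{\kappa-2}\cO^2$. As in \cite[Sect.\,2.3]{NR}, the same lattice is used in every Tate twist $V_\kappa(t)$, $t\in\Z$.

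\section{Congruent cohomology classes}

Let $S_{k'}(M,\cO)$ be the module of cusp forms on $\Gamma_1(M)$ with Fourier coefficients in $\cO$. Let $\mathbb T$ be the $\cO$-algebra generated by all the Hecke and diamond operators on it. We use the multiplicity one theorem \cite[Thm.\,2.1]{FJ} in the form given by Vatsal \cite[Thm.\,1.13]{vatsal}; see also \cite[Sect.\,8.1]{kim}.

\begin{theorem}[Faltings--Jordan]\label{thm:FJ}
Suppose that $M\ge5$, $l\nmid M$ and $l>k'$. Let $\fm\subset\mathbb T$ be a maximal ideal whose residual Galois representation is irreducible. Then, for either sign, $S_{k'}(M,\cO)_\fm$ and $H_{k'}(M)_\fm$ are isomorphic $\mathbb T$-modules.
\end{theorem}

\begin{lemma}\label{lem:classes}
Suppose that $l>k'$, $l\nmid6N'$, $h'\equiv h''\pmod{\fl^n}$, and that the residual representation of $h'$ is irreducible. Then $H_{k'}(N')$ contains indivisible classes $\eta'\in\sigma[h'^\rho]$ and $\eta''\in\sigma[h''^\rho]$ such that $\eta'-\eta''\in\fl^nH_{k'}(N')$.
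\end{lemma}

\begin{proof}
The Fricke matrix $\left(\begin{smallmatrix}0&-1\\N'&0\end{smallmatrix}\right)$ lies in $\GL_2(\cO)$, normalizes $\Gamma_1(N')$, and commutes with $\diag(-1,1)$ up to the scalar $-1$. So it permutes the lattices of the two signs, and it carries the eigenspace of a primitive form $f$ of level $N'$ to that of $f^\rho$. It is thus enough to find such classes in $\sigma[h']$ and $\sigma[h'']$.

The Hecke recursions give $h'-h''\in\fl^nS_{k'}(N',\cO)$. Both forms lie in one direct summand $S_{k'}(N',\cO)_\fm$, and they are indivisible because their first coefficient is $1$. If $N'\ge5$, take their images under the isomorphism of Thm.\,\ref{thm:FJ}.

If $N'\le4$, take $M=12$, and let $\theta$ be the sum of these isomorphisms over all $\fm$ with the residual representation of $h'$. The forms $h'(dz)$, $d\mid 12/N'$, begin with distinct terms $q^d$, so they are an $\cO$-basis of the $h'$-isotypic part of $S_{k'}(12,\cO)$. The index of $\Gamma_1(12)$ in $\Gamma_1(N')$ divides $96$, so the trace maps $H_{k'}(12)\cap\sigma[h']$ onto $H_{k'}(N')\cap\sigma[h']$. Hence $\eta'=\mathrm{tr}\,\theta(h'(dz))$ is indivisible for some $d$, and we take $\eta''=\mathrm{tr}\,\theta(h''(dz))$.
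\end{proof}

\section{Double coset representatives}

Let $\xi_i\in\GL_4(\Z_p)$ be the identity matrix with its $(4,2)$ entry replaced by $p^i$. These are the matrices used in \cite{NR} to define the integral structures.

\begin{lemma}\label{lem:cosets}
The matrices $\xi_0,\dots,\xi_e$ represent the distinct double cosets in $P(\Q_p)\backslash\GL_4(\Q_p)/K_p^{(4)}(e)$. The image of $P(\Q_p)\cap\xi_iK_p^{(4)}(e)\xi_i^{-1}$ in the Levi quotient is $K_p^{(2)}(e-i)\times K_p^{(2)}(i)$.
\end{lemma}

\begin{proof}
We have $\GL_4(\Q_p)=P(\Q_p)\GL_4(\Z_p)$. Hence the map $g\mapsto(0,0,0,1)g^{-1}$ on $\GL_4(\Z_p)$ identifies the double cosets with the orbits of $P(\Z_p)$ on primitive rows $(x,y)$, where $x,y\in(\Z/p^e)^2$. The action is $(x,y)\mapsto(xA,\,xB+yD)$. It preserves the ideal $(p^i)$ generated by the entries of $x$, and a choice of $A$ makes $x=(0,-p^i)$. We can then make $y=(0,1)$, using $B$ if $i=0$, and using $D$ if $i>0$, in which case $y$ is primitive. The resulting row $(0,-p^i,0,1)$ corresponds to $\xi_i$. Its stabilizer is defined by
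$$
p^i(0,1)A\equiv p^i(0,1),\qquad (0,1)D\equiv(0,1)+p^i(0,1)B\pmod{p^e}.
$$
The first condition says that $A\in K_p^{(2)}(e-i)$. The second can be solved for $B$ exactly when $D\in K_p^{(2)}(i)$.
\end{proof}

Put $K=K^{(4)}(NN')$. For $d\mid NN'$, let $\xi^{(d)}\in\GL_4(\A_f)$ have component $\xi_{v_p(d)}$ at each $p\mid NN'$ and $1$ elsewhere. By the lemma, for smooth $\GL_2(\A_f)$-modules $V$ and $V'$, the map $\phi\mapsto(\phi(\xi^{(d)}))_d$ is an isomorphism
\begin{equation}\label{eqn:mackey}
\aInd(V\otimes V')^K\ \cong\ \bigoplus_{d\mid NN'}V^{K^{(2)}(NN'/d)}\otimes V'^{\,K^{(2)}(d)}.
\end{equation}

\section{The Eisenstein operator}

\subsection{The operator and the exceptional primes}\label{sec:primes}
Fix $m$ as in \eqref{eqn:range}, and put $t=m+3-k'$. Consider
$$
I=\aInd\bigl(V_k(t)\otimes V_{k'}\bigr)^K,\qquad
\tilde I=\aInd\bigl(V_{k'}(2)\otimes V_k(t-2)\bigr)^K,
$$
with any one of the choices of sign made in \cite[Sect.\,5]{NR}. Through \eqref{eqn:mackey} these spaces contain the lattices
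$$
I_\cO=\bigoplus_{d\mid NN'}H_k(NN'/d)\otimes H_{k'}(d),\qquad
\tilde I_\cO=\bigoplus_{d\mid NN'}H_{k'}(NN'/d)\otimes H_k(d).
$$
Both spaces are summands of the boundary cohomology of $\GL_4$. The operator $T_{\Eis}:I\to\tilde I$ is the map induced on relative Lie algebra cohomology by the standard intertwining operator \cite[Sect.\,6.3]{HR}. It is the product of an archimedean part and a finite part.

The archimedean part is a map between two lines with fixed generators. By \cite[Thm.\,7.25]{HR} it is multiplication by $c_\infty L_\infty(m)/L_\infty(m+1)$, where $c_\infty\in\Q^\times$ depends only on $k,k',m$ and the sign. The generators are unchanged by even Tate twists \cite[Sect.\,5.2.4]{HR}, and twisting does not alter an automorphic form on $\mathrm{SL}_2(\R)\times\GL_2(\hat\Z)$. So cusp forms are identified with classes in $V_k$ and $V_{k'}$ in the same way for $I$ as for $\tilde I$. On the summand induced from \eqref{eqn:tau} we therefore have
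\begin{equation}\label{eqn:TEis}
T_{\Eis}=c_\infty\frac{L_\infty(m)}{L_\infty(m+1)}\;T(s)\Big|_{s=m},\qquad
(T(s)\phi)(g)=\int_{M_2(\A_f)}\phi(w\,\bn(X)g)^\flat\,dX .
\end{equation}
Here $\flat$ exchanges the two tensor factors, and the integral converges for $\Re(s)\gg0$ and is continued meromorphically.

The operator is regular at $m$ if $m\ge\frac{k+k'}2-1$ \cite[Thm.\,6.4]{HR}. When $k+k'$ is odd, \eqref{eqn:range} contains one more integer, $\frac{k+k'-3}2$. There the definition of $\sS_{\Eis}$ presupposes that $T_{\Eis}$ exists, and we follow the same convention.

The set $\sS_{c_\infty}$ consists of the primes at which $c_\infty$ is not a unit. In \cite[Sect.\,6.2]{NR} the graph of $T_{\Eis}$ is given a lattice coming from integral cohomology. The set $\sS_{\Eis}$ consists of the primes at which, for some $m$, one of the natural maps $I\to\mathrm{graph}\to\tilde I$ fails to carry lattice into lattice. The composite of these maps is $T_{\Eis}$, so by definition
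\begin{equation}\label{eqn:integral}
\fl\notin\sS_{\Eis}\cup\sS_{c_\infty}\ \implies\ c_\infty^{-1}\,T_{\Eis}(I_\cO)\subset\tilde I_\cO .
\end{equation}
This inclusion, for the one integer $m$ at hand, is all that we use about the two sets.

\subsection{The local constants}\label{sec:constants}
Let $f\in\{h',h''\}$, $a=v_p(N)$ and $b=v_p(N')$. Let $v$ and $v'$ be new vectors of $\tau_p$ and $\tau'_p$. By Lem.\,\ref{lem:cosets}, the $K_p^{(4)}(a+b)$-fixed vectors in $\aInd(\tau_p\otimes\tau'_p)$ form a line, and so do those in $\aInd(\tau'_p(2)\otimes\tau_p(-2))$. These lines are spanned by functions $\phi_p$ and $\tilde\phi_p$, each supported on one double coset, with
$$
\phi_p(\xi_b)=v\otimes v',\qquad\tilde\phi_p(\xi_a)=v'\otimes v .
$$
Hence there is a scalar $c_p=c_p(s,f)$, independent of the choice of $v$ and $v'$, such that
\begin{equation}\label{eqn:cp}
\int_{M_2(\Q_p)}\phi_p(w\,\bn(X)g)^\flat\,dX=c_p\,\tilde\phi_p(g).
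\end{equation}
For $p\nmid NN'$ the Gindikin--Karpelevich formula \cite{langlands} says that
\begin{equation}\label{eqn:GK}
c_p=L(-2,\tau_p\times\tau_p'^{\,\sfv})\big/L(-1,\tau_p\times\tau_p'^{\,\sfv}).
\end{equation}

For $p\mid NN'$, the values $c_p(m,h')$ and $c_p(m,h'')$ are the constants $c'_p$ and $c''_p$ of \cite{NR}. They lie in $E$ whenever they are finite. Indeed, $c_p$ is a rational function of $p^{-s}$ \cite[Thm.\,IV.1.1]{waldspurger}. Split \eqref{eqn:cp}, with $g=\xi_a$, into the compact open pieces on which the largest absolute value of a $2\times2$ minor of $(1\ X)$ is constant. This expands $c_p$ as a power series in $p^{-s}$, and its coefficients lie in $E$ because $\sigma[h]$ and $\sigma[f^\rho]$ are defined over $E$.

\subsection{The ratio of $L$-values as an eigenvalue}
Put $\Lambda=H_k(N)\otimes H_{k'}(N')$. For $f\in\{h',h''\}$ define
\begin{equation}\label{eqn:R}
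R(f)=\Biggl(\,\prod_{p\mid NN'}c_p(s,f)\cdot\frac{L^{\sS_f}(s,h\times f)}{L^{\sS_f}(s+1,h\times f)}\Biggr)\Bigg|_{s=m}.
\end{equation}

\begin{lemma}\label{lem:eigenvalue}
If $\fl\notin\sS_{\Eis}\cup\sS_{c_\infty}$, then there is an $\cO$-linear map $\cT:\Lambda\to\Lambda$ which acts on $\Lambda\cap(\sigma[h]\otimes\sigma[f^\rho])$ by the scalar $R(f)$, both for $f=h'$ and for $f=h''$.
\end{lemma}

\begin{proof}
For $u\in\Lambda$, let $\phi_u\in I_\cO$ take the value $u$ at $\xi^{(N')}$ and the value $0$ at the other $\xi^{(d)}$. Put
$$
\cT u=c_\infty^{-1}\,(T_{\Eis}\phi_u)(\xi^{(N)})^\flat .
$$
This lies in $\Lambda$ by \eqref{eqn:integral}. If $u\ne0$ lies in $\sigma[h]\otimes\sigma[f^\rho]$, then it is a tensor product of local new vectors, so that $\phi_u=\bigotimes_p\phi_p$. For $\Re(s)\gg0$, \eqref{eqn:cp} gives $(T(s)\phi_u)(\xi^{(N)})^\flat=\bigl(\prod_pc_p(s,f)\bigr)u$. Insert \eqref{eqn:GK} and \eqref{eqn:dictionary}, continue to $s=m$, and apply \eqref{eqn:TEis}.
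\end{proof}

\section{The main theorems}

\subsection{The hypotheses}\label{sec:hyp}
Let $h\in S_k(N,\chi)$ and $h',h''\in S_{k'}(N',\chi')$ be primitive, with $k,k'>2$ and $|k-k'|\ge2$. Let $n\geq 1$, and let $m$ satisfy \eqref{eqn:range}. Assume that
\begin{enumerate}
\item[(a)] $l>k'$, $l\nmid6N'$, and $\fl\notin\sS_{\Eis}\cup\sS_{c_\infty}$;
\item[(b)] the mod-$\fl$ Galois representation of $h'$ is irreducible;
\item[(c)] $h'\equiv h''\pmod{\fl^n}$.
\end{enumerate}
Either weight may be the larger one. The integer called $m$ in \cite[Thms.\,8.2, 8.3]{NR} is our $-t$, and the one in \cite[Thm.\,8.4]{NR} is our $t$. In both cases the range stated there becomes \eqref{eqn:range}.

\subsection{The right of the unitary axis}

\begin{theorem}\label{thm:general}
Under the hypotheses of Sect.\,\ref{sec:hyp}, the numbers $R(h')$ and $R(h'')$ of \eqref{eqn:R} lie in $\cO$, and $R(h')\equiv R(h'')\pmod{\fl^n}$.
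\end{theorem}

\begin{proof}
Choose an indivisible class $\eta\in H_k(N)\cap\sigma[h]$, and let $\eta',\eta''$ be as in Lem.\,\ref{lem:classes}. Then $u'=\eta\otimes\eta'$ and $u''=\eta\otimes\eta''$ are indivisible in $\Lambda$, and $u'-u''\in\fl^n\Lambda$. By Lem.\,\ref{lem:eigenvalue} they are eigenvectors of $\cT$ with eigenvalues $R(h')$ and $R(h'')$, which therefore lie in $\cO$. Moreover,
$$
\bigl(R(h')-R(h'')\bigr)\,u'=\bigl(\cT-R(h'')\bigr)(u'-u'')\ \in\ \fl^n\Lambda .
$$
Since $u'$ is indivisible, the congruence follows.
\end{proof}

\begin{theorem}\label{thm:coprime}
Under the hypotheses of Sect.\,\ref{sec:hyp}, suppose that $\gcd(N,N')=1$. Then
$$
\frac{L(m,h\times h')}{L(m+1,h\times h')}\ \equiv\ \frac{L(m,h\times h'')}{L(m+1,h\times h'')}\pmod{\fl^n},
$$
and both sides are $\fl$-integral.
\end{theorem}

\begin{proof}
Thm.\,\ref{thm:local} below applies at every $p\mid NN'$. Together with \eqref{eqn:dictionary} it gives
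$$
R(f)=\frac{\chi(-1)\chi'(-1)}{N'^{\,2}}\cdot\frac{L(m,h\times f)}{L(m+1,h\times f)}\qquad(f=h',h'').
$$
The first factor is a unit of $\cO$ which does not depend on $f$. Now apply Thm.\,\ref{thm:general}.
\end{proof}

\subsection{The left of the unitary axis}\label{sec:left}
For $\min(k,k')\le m\le\frac{k+k'}2-2$, one uses the intertwining operator $\tilde I\to I$, and enlarges $\sS_{\Eis}$ and $\sS_{c_\infty}$ accordingly, as in \cite[Sect.\,8.3]{NR}. The proofs above apply with $(\tau'(2),\tau(-2))$ in place of $(\tau,\tau')$. Put $m^*=k+k'-2-m$. For coprime levels the eigenvalue is, up to a sign independent of $f$,
$$
\frac1{N^2}\cdot\frac{L(m^*,h^\rho\times f^\rho)}{L(m^*+1,h^\rho\times f^\rho)}\ =\ N'^{\,2}\cdot\frac{L(m+1,h\times f)}{L(m,h\times f)} .
$$
The equality is the functional equation \cite{li}, in which the conductor is $(NN')^2$. So the reciprocals of the two ratios in \eqref{eqn:main} are integral and congruent modulo $\fl^n$. If they are units, which is the additional assumption made in \cite[Sect.\,8.3]{NR}, then \eqref{eqn:main} holds for this $m$ too.

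\section{A local calculation}

We now drop the subscript $p$ from the representations and from $\phi_p,\tilde\phi_p$. Let $\tau$ and $\tau'$ be any irreducible generic representations of $\GL_2(\Q_p)$, with conductors $p^a,p^b$ and central characters $\omega,\omega'$. Define $c_p$ by \eqref{eqn:cp}.

\begin{theorem}\label{thm:local}
If exactly one of $a$ and $b$ is zero, then
$$
c_p=\omega(-1)\,\omega'(-1)\;p^{-2b}\;\frac{L(-2,\tau\times\tau'^{\,\sfv})}{L(-1,\tau\times\tau'^{\,\sfv})}.
$$
\end{theorem}

This is an identity of rational functions on the family of twists $\tau(s)$. We may therefore take $\Re(s)\gg0$, so that all the integrals and series below converge absolutely. The case in which $\tau$ is an unramified twist of the Steinberg representation is the one computed in \cite[Sect.\,9]{NR}; the factor in front is then $1$.

\subsection{Matrix coefficients of new vectors}
Put $\delta=\diag(p,1)$. Let $\pi$ be irreducible and generic, of conductor $p^c$. The $K_p^{(2)}(c)$-fixed lines of $\pi$ and $\pi^\sfv$ are in duality. Choose new vectors with $\langle v,v^\sfv\rangle=1$, and put
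$$
\Phi_\pi(r)=\langle\pi(\delta^r)v,\,v^\sfv\rangle\qquad(r\ge0).
$$
This is the eigenvalue on $v$ of the double coset of $\delta^r$ under $K_p^{(2)}(c)$, divided by the degree of that double coset. We need two standard consequences of Hecke theory; see \cite{casselman,schmidt}.

If $\pi$ is ramified, write $L(z,\pi)=(1-\gamma p^{-z})^{-1}$, where $\gamma$ may be $0$. The double coset is $U_p^r$, which has degree $p^r$, and $U_pv=p^{1/2}\gamma v$. Hence
\begin{equation}\label{eqn:ramified}
\Phi_\pi(r)=(p^{-1/2}\gamma)^r .
\end{equation}

If $\pi$ is unramified, write $L(z,\pi)=\prod_{j=1,2}(1-\beta_jp^{-z})^{-1}$. For $r\ge1$ the double coset is $T(p^r)-T(p,p)T(p^{r-2})$, with $T(p^{-1})=0$, and it has degree $(1+p^{-1})p^r$. Hecke's series $\sum_{r\geq 0}T(p^r)(p^{-1/2}Z)^r$ acts on $v$ by $\prod_j(1-\beta_jZ)^{-1}$, and $T(p,p)$ acts by $\beta_1\beta_2$. Hence
$$
1+(1+p^{-1})\sum_{r\ge1}\Phi_\pi(r)(p^{1/2}Z)^r=\frac{1-p^{-1}\beta_1\beta_2Z^2}{(1-\beta_1Z)(1-\beta_2Z)} .
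$$
Multiplying by $1-p^{-1}$ and adding $p^{-1}$, we get
\begin{equation}\label{eqn:unramified}
1+(1-p^{-2})\sum_{r\ge1}\Phi_\pi(r)(p^{1/2}Z)^r=\prod_{j=1,2}\frac{1-p^{-1}\beta_jZ}{1-\beta_jZ} .
\end{equation}

\subsection{The integrand}
Put $K_p=K_p^{(4)}(a+b)$, and note that $\xi_{a+b}\in K_p$. Let $g_1\in P(\Z_p)$ be the identity matrix with its second row replaced by $(0,-1,0,1)$. The last row of $w^{-1}g_1\xi_0$ is $(0,0,0,1)$, so $wK_p=g_1\xi_0K_p$. The Levi component of $g_1$ is $(\diag(1,-1),1)$, and $\diag(1,-1)$ acts on a new vector as the central element $-1$ does. Put $g_0=w$ if $b=0$, and $g_0=1$ if $a=0$. In both cases it follows that
$$
\phi(g_0)=\omega(-1)\,v\otimes v',\qquad\tilde\phi(wg_0)=\omega'(-1)\,v'\otimes v .
$$

Let $J=g_0K_pg_0^{-1}$. This is the group of matrices in $\GL_4(\Z_p)$ whose second row (if $b=0$) or fourth row (if $a=0$) agrees with that of the identity modulo $p^{a+b}$. The function $\psi(g)=\omega(-1)\phi(gg_0)$ is right $J$-invariant, is supported on $P(\Q_p)J$, and has $\psi(1)=v\otimes v'$. Taking $g=wg_0$ in \eqref{eqn:cp} gives
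\begin{equation}\label{eqn:cp-F}
c_p=\omega(-1)\omega'(-1)\int_{M_2(\Q_p)}F(X)\,dX,\qquad F(X)=\bigl\langle\psi(\bar\bn(X)),\,v^\sfv\otimes v'^{\,\sfv}\bigr\rangle .
\end{equation}
The group $J$ contains $K_p^{(2)}(a)\times K_p^{(2)}(b)$, which fixes $v^\sfv\otimes v'^{\,\sfv}$. Consequently
\begin{equation}\label{eqn:invariance}
F(DXA^{-1}+Y)=F(X)\quad\text{for }A\in K_p^{(2)}(a),\ D\in K_p^{(2)}(b),\ \bar\bn(Y)\in J .
\end{equation}

\begin{lemma}\label{lem:integrand}
Let $x,y$ be the first and second columns of $X$ if $b=0$, and its first and second rows if $a=0$. Let $r\ge0$ be the least integer such that $p^rx\in\Z_p^2$. Then
$$
F(X)=\begin{cases}\Phi_\tau(r)\,\Phi_{\tau'^{\,\sfv}}(r)&\text{if }y\in p^b(\Z_p^2+\Z_px),\\0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose that $F(X)\ne0$. Then $\bar\bn(X)\in P(\Q_p)\kappa$ for some $\kappa\in J$, so the $2\times4$ matrix $(X\ 1)$ has the same row space as the last two rows of $\kappa$.

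If $b=0$, deleting the second row and column of $\kappa$ leaves an element of $\GL_3(\Z_p)$. So in the last two rows of $\kappa$, the columns numbered $1,3,4$ generate $\Z_p^2$, and column $2$ is a $\Z_p$-linear combination of them. The same relation holds among the columns of $(X\ 1)$, that is, $y\in\Z_p^2+\Z_px$.

If $a=0$, writing the last row of $\kappa$ in terms of the rows of $(X\ 1)$ gives $(\kappa_{41},\kappa_{42})=\kappa_{43}x+\kappa_{44}y$. Here $\kappa_{44}$ is a unit and the other three entries are divisible by $p^b$, so $y\in p^b(\Z_p^2+\Z_px)$.

Conversely, let $y=p^b(z+\lambda x)$ with $z\in\Z_p^2$ and $\lambda\in\Z_p$. We simplify $X$ by means of \eqref{eqn:invariance}. A translation removes $z$. Then $A=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ if $b=0$, or $D=\left(\begin{smallmatrix}1&0\\-p^b\lambda&1\end{smallmatrix}\right)$ if $a=0$, makes $y=0$. If $r=0$, we now have $\bar\bn(X)\in J$ and $F(X)=1$. If $r>0$, the group $\GL_2(\Z_p)$ of the unramified factor moves $x$ to $(p^{-r},0)$, so that $X=\diag(p^{-r},0)$. In the coordinates $1$ and $3$ we have
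$$
\begin{pmatrix}1&0\\p^{-r}&1\end{pmatrix}=\begin{pmatrix}p^r&1\\0&p^{-r}\end{pmatrix}\begin{pmatrix}0&-1\\1&p^r\end{pmatrix}.
$$
The second factor lies in $J$. The first lies in $P(\Q_p)$ and has Levi component $(\delta^r,\delta^{-r})$. Thus $F(X)=\langle\tau(\delta^r)v,v^\sfv\rangle\,\langle\tau'(\delta^{-r})v',v'^{\,\sfv}\rangle=\Phi_\tau(r)\Phi_{\tau'^{\,\sfv}}(r)$.
\end{proof}

\subsection{The evaluation}

\begin{proof}[Proof of Thm.\,\ref{thm:local}]
The set of $x$ with a given $r$ has volume $1$ if $r=0$, and $(1-p^{-2})p^{2r}$ if $r\ge1$. For such an $x$, the lattice $p^b(\Z_p^2+\Z_px)$ has volume $p^{r-2b}$. By Lem.\,\ref{lem:integrand},
$$
\int_{M_2(\Q_p)}F(X)\,dX=p^{-2b}\Bigl(1+(1-p^{-2})\sum_{r\ge1}p^{3r}\,\Phi_\tau(r)\,\Phi_{\tau'^{\,\sfv}}(r)\Bigr).
$$
One of $\tau$ and $\tau'^{\,\sfv}$ is ramified, with parameter $\gamma$, and the other is unramified, with parameters $\beta_1,\beta_2$. By \eqref{eqn:ramified}, the expression in parentheses is the left side of \eqref{eqn:unramified} at $Z=p^2\gamma$. It therefore equals
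$$
\prod_{j=1,2}\frac{1-p\,\gamma\beta_j}{1-p^2\gamma\beta_j}=\frac{L(-2,\tau\times\tau'^{\,\sfv})}{L(-1,\tau\times\tau'^{\,\sfv})},
$$
and the theorem follows from \eqref{eqn:cp-F}.
\end{proof}

\end{document}
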